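\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Omin}{\mathrm{OPT}_{\min}}
\newcommand{\Oavg}{\mathrm{OPT}_{\mathrm{avg}}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}

\title{Approximation Schemes for Max-Min Diversification\\ of Packing and Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an optimization problem and an integer $k$, we want $k$ near-optimal solutions that are far apart in Hamming distance. For several NP-hard packing and covering problems, bi-criteria approximation schemes are known for the \emph{sum} of the pairwise distances. None was known for the \emph{minimum} distance when $k$ is part of the input, and the usual farthest-point method guarantees at best half of the optimum.

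We obtain the factor $1-\eps$. Our framework applies to every unweighted problem with an exchange property of the kind behind local-search PTASs. Examples are dominating set in disk graphs, geometric hitting set and set cover, and independent set, vertex cover and dominating set in minor-free graphs. In deterministic $\mathrm{poly}(n,k)$ time it finds $k$ solutions in which \emph{every} pair is at distance at least $1-\eps$ times the best possible \emph{average} distance, provided that this average is at least $C\log k$. It also gives a scheme for the sum without this proviso, which settles the open case of dominating sets in unit-disk graphs. For \textsc{Knapsack} we obtain the factor $1-\eps$ whenever the best minimum distance is at least $C\log k$.

For maximum weight independent set in planar graphs we treat all $k$. Every instance can be compressed to $O(\log k)$ bits with arbitrarily small loss, so the problem has a bi-criteria PTAS given a polynomial-size table that does not depend on the graph. Removing the table, or the logarithmic proviso of the framework, would construct asymptotically optimal binary codes in single-exponential time. In contrast, weighted vertex cover in planar graphs has no such scheme unless $\mathrm P=\mathrm{NP}$.
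\end{abstract}

\tableofcontents

\section{Introduction}

Algorithms that return several different good solutions to one instance have been studied intensively in the last few years~\cite{Baste,Fomin,Gao,Hanaka,Galvez,Bases}. When solutions are subsets of a ground set, their difference is measured by $d(S,T)=|S\triangle T|$. A collection of solutions is then scored by the sum or by the minimum of its pairwise distances. The sum is easier to optimize, but a collection with optimal sum may repeat the same solution many times. The minimum certifies that no two solutions are alike.

We use the model of G\'alvez, Goswami, Merino, Park, Tsai and Verdugo~\cite{Galvez}. An instance has a ground set $I$ of size $n$, an implicit family $\cF\subseteq 2^I$ of feasible solutions, and a quality function $\sigma$ with optimal value $\opt$. A feasible solution $S$ is \emph{$c$-optimal} if $\sigma(S)\ge c\cdot\opt$ for a maximization problem, or $\sigma(S)\le\opt/c$ for a minimization problem. Let $\cF_c$ be the family of $c$-optimal solutions.

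\begin{definition}[Max-Min Diversification]
Given an instance, an integer $k\ge2$ and $c\in(0,1]$, let
\[
\Omin=\max_{S_1,\dots,S_k\in\cF_c}\ \min_{i<j}d(S_i,S_j),\qquad
\Oavg=\max_{S_1,\dots,S_k\in\cF_c}\ \binom k2^{-1}\sum_{i<j}d(S_i,S_j).
\]
The \emph{max-min diversification} problem asks for $k$ solutions in $\cF_c$ that attain $\Omin$.
\end{definition}

\paragraph{Remark.} Solutions may repeat, and $\Omin\le\Oavg$. The number $k$ is part of the input, and ``polynomial'' means polynomial in $k$ and the input length. The threshold $c$ and the error parameters $\delta,\eps$ are fixed rationals. All constants, including exponents, may depend on them.

\paragraph{Motivation.} G\'alvez et al.\ gave bi-criteria PTASs for the sum measure for three NP-hard problems: \textsc{Knapsack}, and maximum weight independent set and minimum weight vertex cover in planar graphs with nonnegative vertex weights (MWIS-PG and MWVC-PG). They pointed out that no approximation guarantee for the minimum distance was known for any NP-hard problem. They also asked about diverse dominating sets in unit-disk graphs, which model the shifts of a sensor network. We address both questions.

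\subsection{Related Work and Challenges}

Much of the work on the minimum distance gives parameterized algorithms whose running time is exponential in $k$~\cite{Baste,Fomin}. Polynomial-time approximations are recent. Goswami et al.~\cite{Bases} obtain the factor $1/6$ for matroid bases. Their factor becomes $1/2-\eps$ if the diameter of the solution space is $\Omega(\eps^{-2}\log k)$, or if quasi-polynomial time is allowed. Bruchhold et al.~\cite{Schedules} treat scheduling on unrelated machines for fixed $k$. They reach $1-\eps$ in diversity while losing a factor $O(1/\eps)$ in makespan. Goswami and Srinivasan~\cite{CSP} obtain constant factors for a notion of diversity in constraint satisfaction.

The closest result in spirit is due to Chakraborty et al.~\cite{Medians}. Exact Hamming medians form a product of alphabets. They combine random coding with a Plotkin bound to get the factor $1-\eps$ on this product when its diameter is $\Omega(\eps^{-2}\log k)$. We show that the same guarantee is possible in solution spaces that are not products, and in which even one optimal solution is NP-hard to find.

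\paragraph{Why is $1/2$ a barrier?} The standard method repeatedly adds a solution that is farthest from the previous ones. This loses a factor $2$ even if each step is solved exactly, and in general metrics doing better is NP-hard~\cite{Ravi}. Our problems have two further difficulties. The farthest-point step has up to $k$ distance constraints on top of an NP-hard quality constraint. Moreover, the case $\cF_c=2^I$ is the problem of finding an optimal binary code. We will see that codes are an obstacle only at the scale $\log k$.

\section{Results}

\begin{definition}[$(\beta,\alpha)$-Approximation]
A \emph{$(\beta,\alpha)$-approximation} consists of $k$ feasible, $\alpha c$-optimal solutions whose pairwise distances are all at least $\beta\cdot\Omin$. A \emph{bi-PTAS} computes a $(1-\eps,1-\delta)$-approximation in polynomial time, for all fixed $c\in(0,1]$ and $\delta,\eps\in(0,1)$. A bi-PTAS \emph{for the sum} is defined in the same way, using the average distance and $\Oavg$.
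\end{definition}

In the next three theorems, $c\in(0,1]$ and $\delta,\eps\in(0,1)$ are arbitrary, and $C$ is a sufficiently large constant. All algorithms are deterministic. The first theorem follows from our general framework, Theorem~\ref{thm:framework}.

\begin{theorem}[Unweighted Packing and Covering]\label{thm:apps}
Consider any of the following unweighted problems:
\begin{enumerate}[label=(\alph*),nosep]
\item dominating set in disk graphs, hitting disks by given points, or covering points by given disks;
\item independent set of pseudo-disks;
\item independent set, vertex cover or distance-$r$ dominating set in graphs excluding a fixed minor.
\end{enumerate}
In polynomial time one can compute $(1-\delta)c$-optimal solutions $S_1,\dots,S_k$ such that
\[
\min_{i<j}d(S_i,S_j)\ \ge\ (1-\eps)\,\Oavg\qquad\text{whenever }\Oavg\ge C\ln k .
\]
Each of these problems also has a bi-PTAS for the sum, with no condition on $k$.
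\end{theorem}

\paragraph{Remark.} The benchmark is $\Oavg$, so one output is near-optimal for the minimum, for the average, and for every measure between them.

The condition is mild when $c<1$. Deleting elements from an optimal packing shows that $\Oavg\ge\frac12\lfloor(1-c)\opt\rfloor$. Adding elements gives a similar bound for covering problems with $n\ge\frac43\opt$, such as dominating set without isolated vertices. In these cases the condition holds for \emph{all $k\le2^{\gamma\cdot\opt}$}, where $\gamma>0$ is a constant.

\begin{theorem}[\textsc{Knapsack}]\label{thm:knapsack}
For \textsc{Knapsack}, a $(1-\eps,1-\delta)$-approximation can be computed in polynomial time whenever $\Omin\ge C\ln k$. The capacity is not violated.
\end{theorem}

For MWIS-PG we remove the condition on $k$. A \emph{kernel} consists of a planar graph $Q$, functions $\ell,\omega\colon V(Q)\to\mathbb Z_{\ge0}$, and an integer $0\le T\le\omega(V(Q))$. Its \emph{size} is $|V(Q)|+\ell(V(Q))+\omega(V(Q))$. A solution of the kernel consists of $k$ independent sets with $\omega(S_i)\ge T$, and its value is $\min_{i<j}\ell(S_i\triangle S_j)$. The next theorem is a lossy kernelization in the spirit of~\cite{Lossy}.

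\begin{theorem}[MWIS-PG]\label{thm:mwis}\leavevmode
\begin{enumerate}[label=(\arabic*),nosep]
\item Every instance of MWIS-PG can be reduced in polynomial time to a kernel of size at most $C\ln k$. Any optimal solution of the kernel lifts in polynomial time to a $(1-\eps,1-\delta)$-approximation.
\item MWIS-PG has a non-uniform bi-PTAS for all $k$. The algorithm reads a table of $k^{O(1)}$ bits that depends only on $k,c,\delta,\eps$ and can be precomputed in time $2^{O(k\log k)}$.
\item No table is needed if every vertex has weight at most $\opt/(C\ln k)$.
\end{enumerate}
\end{theorem}

Our last theorem explains the restrictions above. Let $d_2(m,k)$ be the largest minimum distance of $k$ words in $\{0,1\}^m$. We say that \emph{optimal codes are constructible} if, for each $\gamma>0$, some $2^{O(m)}$-time algorithm takes $m$ and $k\le2^m$ and outputs $k$ words with minimum distance at least $d_2(m,k)-\gamma m$. We know of no such algorithm. The greedy construction attains the Gilbert--Varshamov bound, and whether that bound is asymptotically optimal for binary codes is a classical open problem.

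\begin{theorem}[Inapproximability and the Coding Barrier]\label{thm:hard}\leavevmode
\begin{enumerate}[label=(\arabic*),nosep]
\item For \textsc{Knapsack}, computing a $(\beta,1-\delta)$-approximation is NP-hard for all $c,\delta$ and all $\beta>5/6$.
\item For MWVC-PG and every $c\in(0,1)$, there is $\delta>0$ such that computing a $(0.91,1-\delta)$-approximation is NP-hard, even if $k\le n$ and $\Omin\ge n^{0.99}$.
\item Optimal codes are constructible if unweighted planar independent set has a bi-PTAS for all $k$. The same holds if MWIS-PG has a bi-PTAS on the instances with $k\le n$ and $\Omin\ge n/\log_2n$.
\end{enumerate}
\end{theorem}

Part (3) is a barrier and not a hardness result. Indeed, by Theorem~\ref{thm:mwis}, $(1-\eps,1-\delta)$-approximation for MWIS-PG is not NP-hard unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. So the minimum distance separates MWIS-PG from MWVC-PG, although the two behave alike for the sum.

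\paragraph{Other Applications.} For matroid bases and for matchings in general graphs, the framework gives minimum distance at least $(1-1/k-\eps)\Oavg$ whenever $\Oavg\ge C\ln k$. In this range and for $k\ge3$, this improves on the factor $1/2-\eps$ of~\cite{Bases}. See Section~\ref{sec:apps}.

\section{The Algorithmic Design Framework}

A tuple $\bA=(A_1,\dots,A_t)$ of subsets of $I$ gives each element $e$ the \emph{label} $\bA(e)=\{a:e\in A_a\}$. Let $D(\bA,\bO)$ be the set of elements whose labels in $\bA$ and $\bO$ differ. For $t=1$ this is the symmetric difference.

\begin{definition}[Exchange Property]\label{def:exchange}
A problem has the \emph{$t$-exchange property} if for every $\theta>0$ there is an integer $b=b(t,\theta)\ge1$ such that the following holds in every instance. For all $\bA,\bO\in\cF^t$, with $D=D(\bA,\bO)$, there are disjoint nonempty sets $U_1,\dots,U_m\subseteq D$ and tuples $\bA^1,\dots,\bA^m\in\cF^t$ such that
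\begin{enumerate}[label=(\roman*),nosep]
\item $|D(\bA,\bA^j)|\le b$, and $\bA^j$ agrees with $\bO$ on $U_j$;
\item $|D\setminus\bigcup_jU_j|+\sum_j|D(\bA,\bA^j)\setminus U_j|\le\theta|D|$.
\end{enumerate}
\end{definition}

In words, the difference between two tuples splits into short feasible moves, up to a small error. For $t=1$ this is the structure behind the local-search PTASs of~\cite{ChanHP,MustafaRay,HPQ}.

\begin{theorem}[Framework]\label{thm:framework}
Consider a maximization or minimization problem with $\sigma(S)=|S|$. Suppose that feasibility can be tested, and one feasible solution found, in polynomial time. Fix $c,\delta,\eps$.
\begin{enumerate}[label=(\arabic*),nosep]
\item If the problem has the $1$-exchange property, there are a constant $C$ and a polynomial-time algorithm that returns $k$ solutions, each $(1-\delta)c$-optimal, with pairwise distances at least $(1-1/k-\eps)\Oavg$ whenever $\Oavg\ge C\ln k$.
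\item If it has the $t$-exchange property for every $t$, the factor improves to $1-\eps$. In addition, there is a bi-PTAS for the sum for all $k$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The algorithm uses only the feasibility test. It never computes the decomposition in Definition~\ref{def:exchange}, and it needs no geometric representation of the input.

\medskip
The main tool is a local search that satisfies many constraints at once. Call a function on $t$-tuples \emph{additive} if it has the form $f(\bA)=\text{const}+\sum_{e}f_e(\bA(e))$, where any two values of each $f_e$ differ by at most $1$. Convex combinations of additive functions are additive. For an additive $f$, the moves in Definition~\ref{def:exchange} satisfy
\begin{equation}\label{eq:exchange}
\Big|f(\bO)-f(\bA)-\sum_{j=1}^m\big(f(\bA^j)-f(\bA)\big)\Big|\le\theta|D|,\qquad m\le|D|.
\end{equation}
Indeed, the contributions of $U_j$ to $f(\bO)-f(\bA)$ and to $f(\bA^j)-f(\bA)$ cancel, and (ii) counts the remaining terms.

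\begin{lemma}[Simultaneous Local Search]\label{lem:ls}
Assume the $t$-exchange property and fix $\eta\in(0,1)$. There are a constant $C'$ and a polynomial-time algorithm with the following guarantee. Its input is $\bZ\in\cF^t$, a radius $R\ge0$, and additive functions $f_1,\dots,f_N$. Put $f_0(\bA)=|D(\bA,\bZ)|-R$. Suppose that some random $\bO\in\cF^t$ always has $|D(\bO,\bZ)|\le R$, and has $\E f_l(\bO)\le0$ for all $l$. Then the algorithm returns $\bA\in\cF^t$ with
\[
f_l(\bA)\le\eta R+C'\ln(N+1)\qquad(0\le l\le N).
\]
\end{lemma}

We call the distribution of $\bO$ a \emph{witness}. The algorithm does not know it.

\begin{proof}
Let $\theta=\eta/12$, $b=b(t,\theta)$ and $\lambda=\theta/b^2$. We use an exponential potential, as in~\cite{Raghavan,Young}:
\[
\Phi(\bA)=\sum_{l=0}^Ne^{\lambda f_l(\bA)}.
\]
A \emph{neighbor} of $\bA$ is a tuple in $\cF^t$ that differs from $\bA$ in at most $b$ labels. There are $n^{O(b)}$ neighbors. Start at $\bZ$. In each step, either move to a neighbor that multiplies $\Phi$ by at most $1-\lambda\theta/2$, or stop having certified that every neighbor $\bA'$ has $\Phi(\bA')\ge(1-\lambda\theta)\Phi(\bA)$. Evaluating $\Phi$ to constant relative precision suffices for this. Since $\ln\Phi$ varies by at most $\lambda n$ over all tuples, there are at most $2n/\theta$ steps.

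Let $\bA$ be the final tuple. Put $p_l=e^{\lambda f_l(\bA)}/\Phi(\bA)$, $g=\sum_lp_lf_l$ and $F=\max_lf_l(\bA)$. For a neighbor $\bA'$, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ gives
\[
1-\lambda\theta\le\sum_lp_l\,e^{\lambda(f_l(\bA')-f_l(\bA))}\le1+\lambda\big(g(\bA')-g(\bA)\big)+\lambda^2b^2 .
\]
Thus $g(\bA')-g(\bA)\ge-2\theta$. By~\eqref{eq:exchange}, every $\bO$ in the support of the witness satisfies
\[
g(\bO)-g(\bA)\ge-3\theta|D(\bA,\bO)|\ge-3\theta(F+2R),
\]
where we used $|D(\bA,\bO)|\le f_0(\bA)+2R$. Taking expectations gives $g(\bA)\le3\theta(F+2R)$.

On the other hand, $\lambda g(\bA)=\ln\Phi(\bA)+\sum_lp_l\ln p_l\ge\lambda F-\ln(N+1)$. Hence
\[
(1-3\theta)F\le6\theta R+\lambda^{-1}\ln(N+1),
\]
and the lemma holds with $C'=2/\lambda$.
\end{proof}

\subsection{Our Algorithm}

For distributions $\mu,\nu$ on subsets of $I$, let $d(\mu,\nu)$ be the expected distance between independent samples. If $x,y\in[0,1]^I$ are their marginals, then $d(\mu,\nu)=\sum_e(x_e+y_e-2x_ey_e)$. Consequently $S\mapsto d(S,\nu)$ is additive, and
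\begin{equation}\label{eq:negtype}
2d(\mu,\nu)-d(\mu,\mu)-d(\nu,\nu)=2\|x-y\|_2^2\ge0.
\end{equation}
This is the negative-type inequality that Cevallos et al.~\cite{Cevallos} use for the sum.

The algorithm first finds a few \emph{anchors} whose uniform distribution $\nu$ has $d(\nu,\nu)$ nearly as large as possible. It then builds the output one solution at a time. Each new solution must be far from the earlier ones \emph{and far from $\nu$}. The second requirement keeps $\nu$ a witness in all later steps. This is why no factor $2$ is lost.

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
\emph{Setup.} Run ordinary local search on $|S|$, with moves of size $b(1,\delta/4)$. By~\eqref{eq:exchange}, the result $Z$ satisfies $\big|\opt-|Z|\big|\le\frac\delta4(\opt+|Z|)$, so it is $(1-\delta/2)$-optimal. Define the additive function
\[
h(S)=c|Z|-|S|\quad\text{(maximization)},\qquad h(S)=|S|-|Z|/c\quad\text{(minimization)}.
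\]
The family $\cG=\{S\in\cF:h(S)\le0\}$ contains $Z$ and all of $\cF_c$. Call $S\in\cF$ \emph{acceptable} if $h(S)\le\delta c|Z|/2$. Acceptable solutions are $(1-\delta)c$-optimal.

Let $R=\max_{S\in\cG}d(S,Z)$, and let $\Delta\ge\Oavg$ be the largest average distance of $k$ members of $\cG$. Then
\[
R\le3|Z|/c,\qquad R/2\le\Delta\le2R.
\]
For the lower bound on $\Delta$, take $\lfloor k/2\rfloor$ copies of $Z$ and $\lceil k/2\rceil$ copies of a farthest solution. We try all the polynomially many values of $R$ and $\Delta$, and return the best acceptable tuple found. The default output is $k$ copies of $Z$. We analyze the correct guess, assuming only that $\Delta\ge C\ln k$.

Let $\eta=\min\{\eps/48,\ \delta c^2/36\}$ and $\xi=3\eta R$. Then $2\xi\le\delta c|Z|/2$. Every call to Lemma~\ref{lem:ls} below has $N\le k^2$. So for $C\ge6C'/\eta$ we have $C'\ln(N+1)\le\eta R$. A call with $t=1$, center $Z$ and radius at most $2R$ therefore has error at most $\xi$.

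\medskip\noindent\emph{Phase 1: anchors.} Fix an integer $\tau$ with $H_\tau/\tau\le\eps/2$, where $H_\tau$ is the harmonic number. Let $\mu$ be uniform on a $k$-tuple attaining $\Delta$, and put $q^*=d(\mu,\mu)=(1-1/k)\Delta$.

Set $A_1=Z$. Given $A_1,\dots,A_s$, let $\nu_s$ be uniform on them and let $q_s=d(\nu_s,\nu_s)$. Obtain $A_{s+1}$ from Lemma~\ref{lem:ls}, with radius $R$ and the two functions
\[
h(S),\qquad \tfrac12(q^*+q_s)-d(S,\nu_s).
\]
By~\eqref{eq:negtype}, $\mu$ is a witness. So $h(A_{s+1})\le\xi$, $d(A_{s+1},Z)\le R+\xi\le2R$, and
\[
(s+1)^2q_{s+1}=s^2q_s+2s\,d(A_{s+1},\nu_s)\ge s(s+1)q_s+s(q^*-2\xi).
\]
Divide by $s+1$ and sum over $s<\tau$. With $\nu=\nu_\tau$ and $q=q_\tau$, we get
\[
q\ge(1-H_\tau/\tau)(q^*-2\xi).
\]

\noindent\emph{Phase 2: the output.} For $i=1,\dots,k$, obtain $S_i$ from Lemma~\ref{lem:ls}, with radius $2R$ and the functions
\[
h(S)-\xi,\qquad q-d(S,\nu),\qquad q-\xi-d(S,S_j)\quad(j<i).
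\]
We claim that $\nu$ is a witness in every step. The first two functions have nonpositive expectation under $\nu$. By induction, each earlier $S_j$ violates the second constraint by at most $\xi$, that is, $d(S_j,\nu)\ge q-\xi$. So the remaining functions also have nonpositive expectation, which proves the claim.

It follows that $h(S_i)\le2\xi$, so $S_i$ is acceptable. For $j<i$ we have
\[
d(S_i,S_j)\ge q-2\xi\ge(1-1/k-\eps/2)\Delta-4\xi\ge(1-1/k-\eps)\Delta,
\]
since $4\xi\le24\eta\Delta$. This proves (1).

\medskip\noindent\emph{Small $k$.} If $k\ge2/\eps$, part (1) with $\eps/2$ gives the factor $1-\eps$. Otherwise $k$ is bounded. Apply Lemma~\ref{lem:ls} once, with $t=k$, accuracy $\eta/k$, center $(Z,\dots,Z)$ and radius $kR$. Use the functions $h(A_i)$ for all $i$ and $\Delta-d(A_i,A_j)$ for all $i<j$. A uniformly random permutation of a tuple attaining $\Delta$ is a witness. For large enough $C$ the error is at most $\xi\le\eps\Delta$, as required.

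\medskip\noindent\emph{The sum.} Let $k'=\min\{k,\lceil2/\eps\rceil\}$. Passing from $k$ to $k'$ does not decrease $\Oavg$, as a random subtuple shows. We first find $k'$ acceptable solutions with average distance at least $(1-\eps/2)\Oavg$. Define $\Delta$ for $k'$. If $\Delta\ge C\ln k'$, the algorithm above with $\eps/2$ does this. Otherwise $R\le2\Delta$ is bounded, and we enumerate $\cG^{k'}$.

If $k>k'$, try all $k^{O(1)}$ multisets of size $k$ formed from these $k'$ solutions. Independent uniform sampling shows that one of them loses only a further factor $1-1/k'\ge1-\eps/2$.
\end{proof}

\section{Proof of Inapproximability (Theorem~\ref{thm:hard})}

\begin{proof}[Proof of (1)]
In \textsc{3-Partition}, we are given $3k$ integers in $(W/4,W/2)$ with sum $kW$, and must split them into triples of sum $W$. This is NP-complete~\cite{GJ}. Use the integers as weights, with unit profits and capacity $W$. Feasible sets have at most three items. So $k$ feasible sets have pairwise distances greater than $5$ exactly when they form the required partition. In that case they are optimal and $\Omin=6$.
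\end{proof}

\begin{proof}[Proof of (2)]
It is NP-complete to decide whether the vertices of a planar bipartite graph $H$ on $3k$ vertices can be partitioned into three-vertex paths~\cite{DyerFrieze,Monnot}. Give the vertices of $H$ weight $1$. Replace each edge by $M$ parallel paths of length two, and attach $M$ leaves to each vertex of $H$. All new vertices have weight $0$. Finally, add an isolated edge whose ends have weights $B=3c/(1-c)$ and $B+4$.

Here $\opt=B$ and $B/c=B+3$. Fix $\delta<1/(B+4)$. A $(1-\delta)c$-optimal cover has weight less than $B+4$. It therefore contains exactly the lighter end of the isolated edge, and a set $Y$ of at most three vertices of $H$.

Such a cover can omit a zero-weight vertex only if all neighbors of that vertex lie in $Y$. There are $5M$ such vertices if $Y$ induces a three-vertex path, and at most $4M$ otherwise. Two sets $Y$ that intersect share at least $M$ of them. Hence two covers are at distance at most $9M+6$, unless their sets $Y$ are disjoint three-vertex paths. Conversely, a partition into paths gives $k$ covers that are $c$-optimal and at pairwise distance $10M+6$. For $M\ge6$, the factor $0.91$ separates the two cases.

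Distinct singletons $Y$ show that $\Omin\ge2M$ in every instance, while $n=O(kM)$. Taking $M$ to be a large polynomial in $k$ ensures $\Omin\ge n^{0.99}$.
\end{proof}

\begin{proof}[Proof of (3)]
Take $c=1$ and $m$ disjoint copies of the following planar gadget. It has two adjacent hubs of weight $M+1$, joined by $M$ further paths of length three whose inner vertices have weight $1$. The gadget has exactly two optimal independent sets. They have weight $2M+1$ and are at distance $2M+2$. So the optimal solutions form a copy of $\{0,1\}^m$, with distances scaled by $2M+2$.

Consider an independent set of weight $2M+1-x$ in one gadget. If it contains a hub, it is at distance $x$ from an optimal one. Otherwise $x\ge M+1$, and it is at distance at most $2M+1\le2x$ from an optimal one. So a $(1-\delta)$-optimal solution can be rounded to an optimal solution within distance $2\delta(2M+2)m$. A $(1-\eps,1-\delta)$-approximation thus yields a code with minimum distance at least $(1-\eps)d_2(m,k)-4\delta m$.

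For $M=0$ the instance is unweighted. For $M=2^m$ it has $k\le n=2^{O(m)}$ and $\Omin\ge n/m\ge n/\log_2n$. In both cases the running time is $2^{O(m)}$.
\end{proof}

\section{An Algorithm for \textsc{Knapsack} (Theorem~\ref{thm:knapsack})}

Items have positive integer weights $w_e$ and profits $p_e$, and the capacity is $W$. We assume $w_e\le W$ for all $e$. The plan is to strip $O(\log k)$ items from each solution of an optimal tuple. What remains can be averaged into a constant number of fractional solutions, which we find by dynamic programming and then round.

Choose $\eta\le\min\{\eps/5,\delta/14\}$ with $1/\eta$ an integer. Put $\Lambda=\lceil24\eta^{-2}\ln k\rceil$ and $L=\Lambda/\eta$. Use the FPTAS of~\cite{IbarraKim} to compute $P$ with $(1-\delta/2)c\cdot\opt\le P\le c\cdot\opt$. Let $O_1,\dots,O_k$ attain $d^*=\Omin$. Choose $C$ so that $d^*\ge C\ln k$ implies $d^*\ge6L/\eta$.

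\paragraph{Modes.} Call an item \emph{valuable} if $p_e>P/L$. Let $\bar p$ be the profit function with the valuable items set to zero. If the valuable items of $O_i$ have total profit less than $P$, let $V_i$ consist of all of them. Otherwise let $V_i$ be a minimal subset of them with profit at least $P$. In both cases $|V_i|\le L$. The \emph{mode} of $i$ is
\[
a=\min\{\lfloor p(V_i)/(\eta P)\rfloor,\ 1/\eta\}.
\]

For each possible mode $a$ we compute a set $K_a$ of at most $L$ valuable items such that
\[
p(K_a)\ge(a-1)\eta P,\qquad w(K_a)\le w(V_i)\ \text{ for every $i$ of mode $a$}.
\]
To do this, round profits down to multiples of $\eta P/n$. By dynamic programming, find a lightest set of valuable items with rounded profit at least $(a-1)\eta P$. Then take a minimal subset of it with true profit at least $(a-1)\eta P$. If there is no such set, or it exceeds the capacity, then mode $a$ does not occur and we discard it.

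Let $W_a=W-w(K_a)$ and $I_a=\{e:w_e\le W_a/\Lambda\}$. For $i$ of mode $a$, put $O_i'=(O_i\setminus V_i)\cap I_a$. Since $w(O_i\setminus V_i)\le W_a$, intersecting with $I_a$ removes at most $\Lambda$ items. Therefore
\begin{equation}\label{eq:residual}
w(O_i')\le W_a,\qquad \bar p(O_i')\ge P_a:=(1-(a+2)\eta)P,\qquad d(O_i',O_j')\ge d':=d^*-4L\quad(j\ne i).
\end{equation}
The profit bound is vacuous for $a=1/\eta$. For smaller $a$, we have $p(V_i)<(a+1)\eta P$, and $O_i\setminus V_i$ has no valuable item. So the items removed by the intersection have profit at most $\Lambda P/L=\eta P$.

\paragraph{Averaging.} Partition $[k]$ into groups as follows. A mode with at least $1/\eta$ indices forms one group. Every other index forms a group by itself. There are $O(\eta^{-2})$ groups.

Let group $g$ have size $k_g$ and mode $a$, and let $x^g$ be the average of the indicator vectors of its sets $O_i'$. Write $d(x,y)=\sum_e(x_e+y_e-2x_ey_e)$. By~\eqref{eq:residual}, $x^g$ is supported on $I_a$, it satisfies $w\cdot x^g\le W_a$ and $\bar p\cdot x^g\ge P_a$, and
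\begin{equation}\label{eq:groups}
d(x^g,x^{g'})\ge(1-\eta)d'\qquad\text{whenever $g\ne g'$, or $g=g'$ and $k_g>1$.}
\end{equation}

Guess $d^*$ and the sizes and modes of the groups. There are polynomially many guesses. We can now find vectors $y^g\in[0,1]^I$, supported on $I_a$, that satisfy~\eqref{eq:groups} and
\[
w\cdot y^g\le(1+\eta)W_a,\qquad\bar p\cdot y^g\ge P_a-\eta P.
\]
Indeed, round $w$ down to multiples of $\eta W_a/n$ for each group, and round $\bar p$ down to multiples of $\eta P/n$. (If $W_a=0$, then $I_a$ is empty.) Process the items one at a time, choosing each $y^g_e$ among the multiples of $1/k_g$. The state of the dynamic program records all rounded weights, rounded profits and distances. These are constantly many counters, each with polynomially many values. The vectors $x^g$ show that a suitable final state is reachable.

\paragraph{Rounding.} Keep each item independently with probability $1-2\eta$. For each index $i$ in group $g$, put each kept item $e$ into a set $T_i$ independently with probability $y^g_e$. Then
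\[
\E\,w(T_i)\le(1-\eta)W_a,\qquad\E\,\bar p(T_i)\ge P_a-3\eta P,\qquad\E\,d(T_i,T_j)\ge(1-3\eta)d'.
\]
These quantities are sums of independent nonnegative terms bounded by $W_a/\Lambda$, $P/L$ and $1$, respectively. Also $d'\ge\Lambda$. By the Chernoff bounds, each of the inequalities
\[
w(T_i)\le W_a,\qquad\bar p(T_i)\ge P_a-4\eta P,\qquad d(T_i,T_j)\ge(1-4\eta)d'
\]
fails with probability at most $e^{-\eta^2\Lambda/6}\le k^{-4}$. So all of them hold with probability more than $1/2$. The exponential moments behind these bounds are products over the items, and remain computable after fixing any of the random choices. The method of pessimistic estimators~\cite{Raghavan} therefore finds a good outcome deterministically.

\paragraph{Putting everything together.} For $i$ of mode $a$, let $S_i=T_i\cup K_a$. Its weight is at most $W$. Its profit is at least
\[
p(K_a)+\bar p(T_i)\ge(1-7\eta)P\ge(1-\delta)c\cdot\opt.
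\]
Finally, $d(S_i,S_j)\ge(1-4\eta)d'-2L\ge(1-4\eta)d^*-6L\ge(1-\eps)d^*$. Returning the best valid tuple over all guesses proves Theorem~\ref{thm:knapsack}.\qed

\section{Algorithms for MWIS-PG (Theorem~\ref{thm:mwis})}

We will partition almost all vertices into $O(\log k)$ classes, such that some near-optimal tuple consists of unions of classes. The partition causes an additive error proportional to $n$. We first show that such an error is affordable.

We may assume that $\opt>0$, since otherwise we can add an isolated vertex of weight $1$. Let $\eta=\delta/17$. Use Baker's PTAS~\cite{Baker} to compute $P$ with $(1-\eta)c\cdot\opt\le P\le c\cdot\opt$. Call an independent set \emph{good} if its weight is at least $(1-\eta)P$.

For each vertex $v$, run the PTAS on $G-N[v]$ to get a set $S_v\ni v$ within a factor $1-\eta$ of the heaviest independent set containing $v$. Restrict $G$ to the union of the good sets $S_v$. This preserves $\opt$ and $\cF_c$, and now every vertex lies in a good set. From here on, $V$ and $n$ refer to the restricted graph. By four-colorability,
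\[
w(V)\le4\opt\le8P/c.
\]

\begin{lemma}[Linear Diversity]\label{lem:linear}
There are constants $\kappa,C_0>0$ such that, if $n\ge C_0\ln k$, then $G$ has $k$ independent sets of weight at least $P':=(1-15\eta)P$ with pairwise distances at least $\kappa n$.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its weight exceeds $\eta P$. There are at most $s=\lceil8/(\eta c)\rceil$ heavy vertices. At least $n/7$ vertices have degree at most $6$. So there is an independent set $Y$ of at least $n/28-s$ non-heavy vertices of degree at most $6$.

Choose a good set containing each $y\in Y$. For a $2^{-s}$ fraction of $Y$, the chosen sets contain the same set $J$ of heavy vertices. Keep only this part of $Y$, and let $S$ be one of its chosen sets. Then $N[y]\cap J=\emptyset$ for all $y\in Y$.

Split $S\setminus J$ greedily into at most $s+1$ groups, each of weight at most $2\eta P$. Each $N[y]$ meets at most seven groups. For a $2^{-s-1}$ fraction $Y'$ of $Y$, these groups are the same. Removing them from $S$ leaves a set $S'$ of weight at least $P'$ that is disjoint from $N[Y']$. So the union of $S'$ with any subset of $Y'$ is independent.

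By the Gilbert--Varshamov bound, $Y'$ has at least $2^{|Y'|/6}$ subsets with pairwise distances at least $|Y'|/4$. For large $C_0$ we have $|Y'|\ge2^{-2s-1}n/56$ and $2^{|Y'|/6}\ge k$.
\end{proof}

\paragraph{Bounding the depth.} Let $\theta=\min\{\eps\kappa/6,\ \eta c/40\}$. Define measures on $V$ by
\[
\mu_1(S)=|S|/n,\qquad\mu_2(S)=w(S)/w(V),\qquad\mu=\mu_1+\mu_2.
\]
Dvo\v r\'ak and Sereni~\cite{DvorakSereni} prove that, for every integer $a$, every planar graph has a random vertex set that contains each vertex with probability at most $1/a$ and whose deletion leaves treedepth $O(a^3\log a)$. Bounded treedepth excludes long paths. So, for a constant $h$, some set of $\mu$-measure at most $\theta/2$ meets every path on $h+1$ vertices.

We can compute such a set $X$ with $\mu(X)\le\theta$. First delete the cheapest residue class of breadth-first layers modulo $\lceil4/\theta\rceil$. This costs at most $\theta/2$ and leaves bounded treewidth. In the remaining graph, a cheapest set meeting all paths on $h+1$ vertices can be found in polynomial time~\cite{ALS}.

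Fix a depth-first forest of $G-X$. It has at most $h$ levels, and every edge of $G-X$ joins a vertex to one of its ancestors.

\subsection{A Partition into Few Classes}

The next lemma merges similar subtrees of this forest. Merging of this kind is how one shows that graphs of bounded treedepth have small homomorphic cores~\cite{NOdM}. Here it must also preserve the size and weight of any fixed set with high probability.

\begin{lemma}[Partition Lemma]\label{lem:partition}
Given an integer $M\ge1$, one can compute in polynomial time a partition of $V\setminus X$ into $O(M)$ independent classes with the following property. There is a random choice of a representative $\rho(K)\in K$ for each class $K$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item if an edge joins classes $K$ and $K'$, then $\rho(K)$ and $\rho(K')$ are adjacent;
\item for every $S\subseteq V\setminus X$ and $i\in\{1,2\}$, the set $S^\rho=\bigcup\{K:\rho(K)\in S\}$ satisfies
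\[
\Pr\big[\mu_i(S^\rho)<\mu_i(S)-\theta\big]\le e^{-\theta^2M/8}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_v$ be the subtree rooted at $v$, and put $\theta'=\theta/(4h)$.

\medskip\noindent\emph{Types.} We assign types to vertices from the deepest level upwards. The \emph{address} of $u\in T_v$, relative to $v$, is the sequence of types on the path from $v$ to $u$, omitting $v$. Let $K(v,\alpha)$ be the set of vertices of $T_v$ with address $\alpha$, and let
\[
\pi_v(i,\alpha)=\mu_i(K(v,\alpha))/\mu(T_v).
\]
By induction, the number of possible addresses at this level is at most a constant $J$. The \emph{type} of $v$ records:
\begin{itemize}[nosep]
\item the depth of $v$, and the depths of the ancestors adjacent to $v$;
\item the set of addresses that occur in $T_v$;
\item the numbers $\pi_v(i,\alpha)$, rounded down to multiples of $\theta'/J$.
\end{itemize}
The number of types is bounded by a constant. If $v$ and $v'$ have the same type, then for $i=1,2$,
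\begin{equation}\label{eq:types}
\sum_\alpha|\pi_v(i,\alpha)-\pi_{v'}(i,\alpha)|\le\theta'.
\end{equation}

\noindent\emph{Classes.} A \emph{bundle} is a nonempty set $B$ of siblings of the same type, where all roots count as siblings. Write $T_B=\bigcup_{v\in B}T_v$ and $K(B,\alpha)=\bigcup_{v\in B}K(v,\alpha)$.

Call $v$ \emph{big} if $\mu(T_v)>1/M$. Ancestors of big vertices are big, and there are at most $2hM$ big vertices. Each big vertex forms a class by itself.

Group the topmost non-big vertices by parent and type. Split each group greedily into bundles with $\mu(T_B)\le2/M$, so that all but one of them have $\mu(T_B)>1/M$. This gives $O(M)$ \emph{top bundles}. The remaining classes are the nonempty sets $K(B,\alpha)$, where $B$ is a top bundle. The vertices of a class have the same depth, so each class is independent.

\medskip\noindent\emph{Representatives.} To \emph{sample} a bundle $B$, choose $v\in B$ with probability $\mu(T_v)/\mu(T_B)$. This vertex represents the empty address. Then, for each type among the children of $v$, recursively sample the bundle of all children of $v$ of that type. Vertices of the same type have the same set of addresses. So this selects one vertex $\rho(B,\alpha)\in K(B,\alpha)$ for every address that occurs. Sample all top bundles independently.

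To prove (a), consider an edge $uv$, where $u\in K'$ is an ancestor of $v\in K$. If $v$ is big, both classes are singletons. Otherwise $\rho(K)$ has the same type as $v$, so it is adjacent to its own ancestor at the depth of $u$. If $u$ is big, that ancestor is $u$. If not, the address of $u$ is a prefix of the address of $v$, and that ancestor is $\rho(K')$.

\medskip\noindent\emph{Measures.} Fix $S$ and $i$. For any bundle $B$, let
\[
Y_B=\sum_\alpha\mu_i(K(B,\alpha))\,\mathbf 1[\rho(B,\alpha)\in S].
\]
We claim that, if $T_B$ has at most $r$ levels, then
\begin{equation}\label{eq:bias}
|\E Y_B-\mu_i(S\cap T_B)|\le r\theta'\mu(T_B).
\end{equation}
Condition on the choice of $v\in B$. The vector $\mu_i(K(B,\cdot))/\mu(T_B)$ is a convex combination of the vectors $\pi_{v'}(i,\cdot)$ with $v'\in B$. By~\eqref{eq:types}, $Y_B$ is therefore within $\theta'\mu(T_B)$ of
\[
\frac{\mu(T_B)}{\mu(T_v)}\Big(\mu_i(S\cap\{v\})+\sum_{B'}Y_{B'}\Big),
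\]
where $B'$ ranges over the sampled bundles of children of $v$. By induction on $r$, the expression in parentheses has expectation within $(r-1)\theta'\mu(T_v)$ of $\mu_i(S\cap T_v)$. Multiplying by the probability of $v$ and summing over $v$ gives~\eqref{eq:bias}.

Now $\mu_i(S^\rho)$ is the measure of the big vertices of $S$ plus the sum of $Y_B$ over the top bundles. By~\eqref{eq:bias}, its expectation is at least $\mu_i(S)-\theta/2$. These variables $Y_B\in[0,\mu(T_B)]$ are independent, and $\sum_B\mu(T_B)^2\le4/M$. Hoeffding's inequality gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mwis}}

\paragraph{The kernel.} Suppose first that $n\ge C_0\ln k$. Apply Lemma~\ref{lem:partition} with $M=\lceil8\theta^{-2}\ln(4k^2)\rceil$. Let $Q$ have one vertex for each of the $m=O(\log k)$ classes, with two classes adjacent if an edge joins them. By (a), $Q$ is isomorphic to the subgraph induced by the representatives, so it is planar. Set
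\[
\ell(K)=\Big\lfloor\frac m\theta\mu_1(K)\Big\rfloor,\qquad
\omega(K)=\Big\lfloor\frac m\theta\mu_2(K)\Big\rfloor,\qquad
T=\Big\lceil\frac m\theta\Big(\frac{P'}{w(V)}-3\theta\Big)\Big\rceil.
\]
This kernel has size $O(\log k)$. On any union of classes, $(\theta/m)\ell$ and $(\theta/m)\omega$ underestimate $\mu_1$ and $\mu_2$ by at most $\theta$.

Let $d_0=\max\{\Omin,\kappa n\}$. By Lemma~\ref{lem:linear}, there are independent sets $O_1,\dots,O_k$ of weight at least $P'$ with pairwise distances at least $d_0$. Delete $X$ from them. Apply (b) to the resulting sets with $\mu_2$, and to their symmetric differences with $\mu_1$. There are at most $k^2$ bad events, each of probability at most $1/(4k^2)$, so some $\rho$ avoids them all.

The map $S\mapsto S^\rho$ commutes with symmetric differences, and by (a) it preserves independence. Deleting $X$, applying $\rho$ and rounding each lose at most $\theta$ in either measure. Hence the kernel has a solution of value at least $(m/\theta)(d_0/n-3\theta)$.

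Lift an optimal solution of the kernel by taking unions of classes. The resulting sets are independent in $G-X$, and they satisfy
\begin{equation}\label{eq:lift}
w(S_i)\ge P'-3\theta w(V),\qquad d(S_i,S_j)\ge d_0-3\theta n.
\end{equation}
Our choice of $\theta$ ensures that
\begin{equation}\label{eq:slack}
P'-5\theta w(V)\ge(1-16\eta)P\ge(1-\delta)c\cdot\opt,\qquad d_0-6\theta n\ge(1-\eps)\Omin.
\end{equation}
So the lifted sets form a $(1-\eps,1-\delta)$-approximation.

If $n<C_0\ln k$, take $Q=G$, $m=n$ and $\ell\equiv1$, and define $\omega$ and $T$ as above. Every $c$-optimal set meets the threshold, distances are unchanged, and the weight bound in~\eqref{eq:lift} still holds. This proves (1).

\paragraph{The table.} A planar graph on $m$ vertices can be encoded, up to isomorphism, with $O(m)$ bits in polynomial time~\cite{Turan}. Write $\ell$, $\omega$ and $T$ in unary. A kernel then takes $O(\log k)$ bits, so there are only $k^{O(1)}$ encodings. The table stores an optimal solution for each of them. Each entry is found by trying all $2^{km}$ tuples. This proves (2).

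\paragraph{Light vertices.} Suppose that every weight is at most $\opt/(C\ln k)$. Then $n\ge C\ln k$, and each vertex has $\mu$-measure at most $2/(C\ln k)$.

Let $t=\min\{k,\lceil1/\theta\rceil\}$. The kernel for $t$ solutions has constant size, so we can solve it directly. This gives sets $A_1,\dots,A_t$ in $G-X$ that satisfy~\eqref{eq:lift}. If $t=k$, we are done.

Otherwise, take $M$ as above for $k$, and delete the $O(\log k)$ big vertices. For large $C$, their total measure is at most $\theta$. The remaining subtrees are mutually nonadjacent, and each has measure at most $1/M$. Build each of $S_1,\dots,S_k$ by copying a uniformly random $A_a$ on each subtree, with all choices independent. These sets are independent in $G$, and
\[
\E\,\mu_2(S_i)\ge P'/w(V)-4\theta,\qquad\E\,\mu_1(S_i\triangle S_j)\ge(1-1/t)(d_0/n-4\theta)\ge d_0/n-5\theta.
\]
By Hoeffding's inequality, each quantity falls more than $\theta$ below its mean with probability at most $e^{-\theta^2M}<1/(4k^2)$. Pessimistic estimators find an outcome in which none does, and~\eqref{eq:slack} proves (3).\qed

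\section{Diverse Dominating Sets, Hitting Sets and Packings}\label{sec:apps}

To prove Theorem~\ref{thm:apps}, we verify the $t$-exchange property for every $t$. We use the standard division theorem~\cite{Frederickson,HPQ} in the following form. Here $N(U)$ is the set of neighbors of $U$ outside $U$.

\begin{lemma}[\cite{Frederickson,HPQ}]\label{lem:division}
Suppose that every $s$-vertex induced subgraph of a graph $H$ has a balanced separator of size at most $K\sqrt s$. For every $\theta>0$ there are disjoint nonempty sets $U_j\subseteq V(H)$ with
\[
|U_j\cup N(U_j)|\le b(K,\theta),\qquad\Big|V(H)\setminus\bigcup_jU_j\Big|+\sum_j|N(U_j)|\le\theta|V(H)|.
\]
\end{lemma}

The sets $U_j$ are the interiors of the regions of the division. Graphs excluding a fixed minor satisfy the hypothesis~\cite{AST}. Now fix $\bA,\bO\in\cF^t$ and let $D=D(\bA,\bO)$.

\paragraph{Packing.} Let $H$ be the conflict graph induced on $D$. In the minor-free case, Lemma~\ref{lem:division} applies directly. For pseudo-disks, $D$ is covered by $2t$ independent sets, and any two of these induce a planar graph~\cite{ChanHP}. So every $s$-vertex subgraph of $H$ has $O(ts)$ edges. A string graph with $m$ edges has a balanced separator of size $O(\sqrt m)$~\cite{Lee}, so the lemma applies again.

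Let $\bA^j$ have the labels of $\bO$ on $U_j$, the empty label on $N(U_j)$, and the labels of $\bA$ elsewhere. A conflict in $A^j_a$ must involve some $u\in U_j\cap O_a$. The other element $v$ cannot lie in $D\setminus U_j$, because it would then be in $N(U_j)$. So $v\in U_j$ or $v\notin D$. In both cases $v\in O_a$, which contradicts the feasibility of $O_a$. Thus $\bA^j\in\cF^t$, and Lemma~\ref{lem:division} gives conditions (i) and (ii).

\paragraph{Covering.} Each covering problem in Theorem~\ref{thm:apps} asks for a subset of $I$ that meets every member of a family of \emph{ranges}. A \emph{support} on $D$ is a graph $H$ on $D$ in which every nonempty intersection of a range with $D$ is connected. In each case there is a support that excludes a fixed minor.
\begin{itemize}
\item Raman and Ray~\cite{RamanRay} prove the following for any two finite families of connected non-piercing regions. There is a planar graph on the first family in which, for each region of the second family, the regions meeting it induce a connected subgraph. Either family may consist of points. This covers the three problems on disks.
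\item For vertex cover, take $H=G[D]$.
\item For distance-$r$ domination, use Voronoi contraction as in~\cite{CKM}. In each component that meets $D$, assign every vertex to its nearest vertex of $D$, breaking ties by a fixed order. The cells are connected, and contracting them gives a minor $H$ of $G$. Let $u\in D$ be within distance $r$ of $v$. Every vertex on a shortest path from $v$ to $u$ is assigned to a center within distance $r$ of $v$. So $u$ is connected to the center of $v$ inside the range of $v$.
\end{itemize}

Apply Lemma~\ref{lem:division} to $H$. Let $\bA^j$ have the labels of $\bO$ on $U_j$, the full label $[t]$ on $N(U_j)$, and the labels of $\bA$ elsewhere. Suppose that $A^j_a$ misses a range $\Gamma$. Then $\Gamma$ avoids $N(U_j)$, and $A_a$ meets $\Gamma$ only inside $U_j$. Since $\Gamma\cap D$ is connected, it lies in $U_j$. Therefore $A^j_a$ agrees with $O_a$ on all of $\Gamma$, which contradicts the feasibility of $O_a$. Conditions (i) and (ii) follow as before.

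Theorem~\ref{thm:framework}(2) now proves Theorem~\ref{thm:apps}.\qed

\paragraph{Matchings and matroid bases.} Both have the $1$-exchange property, so Theorem~\ref{thm:framework}(1) applies. For two matchings, the conflict graph on $D$ has maximum degree two, and the packing argument works unchanged. For two bases $A$ and $O$, there is a bijection $\pi\colon A\setminus O\to O\setminus A$ such that each $A-e+\pi(e)$ is a basis~\cite{Brualdi}. The pairs $\{e,\pi(e)\}$ satisfy Definition~\ref{def:exchange} with $b=2$ and no error.

\section{Conclusion and Future Work}

For a broad class of NP-hard packing and covering problems, the minimum distance can be approximated within $1-\eps$ as soon as the optimum exceeds a constant multiple of $\log k$. For weighted planar independent set, the whole problem reduces to an instance of $O(\log k)$ bits.

Several questions remain. Theorem~\ref{thm:hard}(3) shows that a uniform bi-PTAS for MWIS-PG would construct optimal binary codes. We do not know the converse, since our kernels are more general than the Hamming cube. The constants in Lemma~\ref{lem:partition} grow like a tower in the depth $h$, and we have not tried to reduce them. Finally, it is open whether the framework extends to connected dominating sets or to weighted geometric covering.

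\end{document}
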